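\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\tD}{\widetilde\Delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\title{Pole Expansions Inside a Transparent Resonator\\ Converge Only for the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The field in a one-dimensional Fabry-P\'erot cavity is the sum of its resonant modes, and the same is widely assumed to hold inside every compact resonator. We show that in three dimensions this property singles out the ball. We consider a smooth acoustic inclusion with connected exterior, of arbitrary contrast, whose wave speed differs from the ambient one, and prove the following.
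\begin{enumerate}
\item The resolvent, restricted to the inclusion, has a convergent pole expansion (Mittag-Leffler or quasinormal mode expansion) if and only if the inclusion is a ball. The ball is also the only shape for which it is polynomially bounded on a sequence of expanding contours.
\item Let the inclusion be non-convex, or real analytic and not a ball. Then the modal expansion in the time domain cannot be valid for all positive times.
\item If such an inclusion is slower than the background, both expansions fail at a positive distance from the boundary, even in the sense of distributions. This covers a pair of spherical bubbles and every non-spherical ellipsoidal bubble.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a nonempty bounded open set $\Om\subset\R^3$ with $C^\infty$ boundary $\G$ and connected exterior. It may have several components. For $\tau>0$, sound in the presence of the inclusion $\Om$ is governed by the Hamiltonian
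\[
Hu:=-k_\tau\nabla\cdot\frac1{\rho_\tau}\nabla u,\qquad
(\rho_\tau,k_\tau):=\begin{cases}(\rho_0,k_0)&\text{in }\R^3\setminus\Om,\\(\rho_1\tau,k_1\tau)&\text{in }\Om,\end{cases}
\]
where $\rho_j,k_j$ are positive constants. The wave speeds are $c_j:=\sqrt{k_j/\rho_j}$. We always assume $c_1\ne c_0$, and we put no restriction on $\tau$. The operator $H$ is self-adjoint in $L^2(k_\tau^{-1}dx)$. Its resolvent $R(z):=(H-z^2)^{-1}$ continues meromorphically from $\Im z>0$ to $\CC$ as a map $L^2_{\rm comp}\to L^2_{\rm loc}$ \cite[Chapter 4]{DZ}, and the poles are the scattering resonances. For $K\subset\Om$ we write $R_K(z):=1_KR(z)1_K$, and we denote the kernel of $R_\Om(z)$ by $G(x,x';z)$.

The location of the resonances has been studied in \cite{PV,CPV,CPV2,Ga} for strictly convex inclusions and in \cite{MS} for star-shaped ones. For general shapes and small $\tau$, Li and Sini \cite{LS} showed that each nonzero Neumann eigenvalue of $\Om$ produces resonances close to the real axis, which they named after Fabry and P\'erot. They also showed that, at frequencies near one of these, finitely many modes dominate the field in $\Om$. Systems of such resonators are treated in \cite{ALLSU}.

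These results describe the field one frequency window at a time. They lead to the global question of whether all the resonances together reconstruct it, as the Neumann modes of the closed cavity do. For simple resonances $z_j$ with normalized resonant states $u_j$, one asks whether
\begin{equation}\label{ML}
G(x,x';z)=\sum_j\frac{u_j(x)u_j(x')}{2z_j(z_j-z)},\qquad x,x'\in\Om.
\end{equation}
In physics, \eqref{ML} is called the completeness of quasinormal modes. It underlies the modal theory of open resonators in optics \cite{La,Sa} and in acoustics \cite{Do}. It is derived from Cauchy's formula, assuming that $G$ is small on large contours. This was justified for one-dimensional cavities in \cite{LLY}, and for spherically symmetric ones, one angular momentum at a time, in \cite{LP}. Branch cuts spoil the argument in two dimensions or in the presence of a substrate. For a compact body in a uniform three-dimensional background, however, the review \cite{Sa} reports that the expansion is generally accepted, even throughout the smallest ball containing the body.

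We know of no earlier proof or disproof of \eqref{ML} for such a body without spherical symmetry. Rigorous expansions such as those of \cite{TZ,DZ} retain the resonances near the real axis and leave a remainder. For impenetrable bodies, related questions were raised in connection with the singularity expansion method \cite{Ra}.

\bigskip
We answer the question for all smooth shapes. Our results are the following.
\begin{enumerate}
\item The operator $R_\Om$ has a pole expansion if and only if $\Om$ is a ball (Theorem \ref{th:main}). Our notion of expansion is broader than \eqref{ML}. It allows any ordering, multiple poles and groups of poles of bounded total order, finitely many subtractions, and a polynomial background. It only asks for weak convergence on some segment of frequencies (Definition \ref{d:pole}). The same theorem shows that, unless $\Om$ is a ball, $R_\Om$ is not polynomially bounded on any sequence of expanding contours.

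\item Suppose that $\Om$ is non-convex, or that it is real analytic and not a ball. Then $\|R_\Om(z)\|\ge e^{c|\Im z|}$ along explicit curves in the lower half-plane (Theorems \ref{th:nc} and \ref{th:cv}). Consequently, an expansion of the wave propagator in damped exponentials can hold, if at all, only after a positive waiting time (Theorem \ref{th:int}).

\item If in addition $c_1<c_0$, as for a gas bubble in a liquid, this growth persists on a compact subset of $\Om$. Then \eqref{ML} is false even in $\mathcal D'(\Om\times\Om)$ (Theorem \ref{th:int}).
\end{enumerate}

The obstruction comes from waves travelling outside the inclusion. At a frequency $z=\la-iA$, such a wave is amplified at the rate $A$ per unit length. A non-convex boundary receives some of these amplified waves back. Along a convex boundary they travel as creeping waves, which are also attenuated at a rate proportional to $\la^{1/3}\kappa^{2/3}$, where $\kappa$ is the normal curvature. If $\kappa$ increases along a geodesic, gain and loss can be balanced at a single point. This creates a localized approximate resonant state for \emph{every} large $\la$. Only the sphere escapes both mechanisms.

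Several ingredients are classical. Localized quasimodes were used by Davies \cite{Da,Da2} to rule out eigenfunction expansions for non-self-adjoint oscillators, and Zworski \cite{Zw} related them to H\"ormander's bracket condition. Creeping waves were constructed in \cite{LK}. Their role in the resonances of convex obstacles, and complex scaling up to the boundary, are developed in \cite{BLR,HL,SZ}. We obtain exponential accuracy by optimal truncation, as in adiabatic theory \cite{Ne}, and we use boundary Carleman estimates in the manner of \cite{LR}.

Section \ref{s:pre} defines the expansions and shows that they force upper bounds on the resolvent. Section \ref{s:ball} treats the ball. Sections \ref{s:nc} and \ref{s:cv} give lower bounds for non-convex and convex resonators, and section \ref{s:main} draws the conclusions. Two a priori estimates are proved in Appendix \ref{s:app}.

\section{Preliminaries}\label{s:pre}

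\subsection{Notations}

We choose units in which $c_0=1$ and set
\[
n:=1/c_1\ne1,\qquad \alpha:=\rho_1\tau/\rho_0>0.
\]
When we write $z=\la-iA$, it is understood that $\la$ is sufficiently large, that $h:=1/\la$, and that $\log\la\le A\le C\la^{1/3}$. Positive constants $c,C$ may change from line to line. An exponent $C$ in $\la^C$ never depends on the parameters $M$ and $N$ used below. The norm of $H^m_h$ is the Sobolev norm with each derivative multiplied by $h$. We fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. The norm of a meromorphic function at a pole is $+\infty$. By continuity, it suffices to prove our estimates when $z$ is not a resonance.

Let $\nu$ be the outward normal and $W:=\nabla_\G\nu$ the shape operator. Near $\G$ we write $x=y+s\nu(y)$ with $y\in\G$, and we put $J:=\det(I+sW)$ and $\tilde u:=J^{1/2}u$. Then
\begin{equation}\label{lap}
\tD:=J^{1/2}\Delta J^{-1/2}=\p_s^2+\operatorname{div}_\G(\mathsf G_s\nabla_\G)+V,\qquad \mathsf G_s:=(I+sW)^{-2}=I-2sW+O(s^2).
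\end{equation}
Here $V(y,s)$ is smooth, holomorphic in $s$ near $0$, and real for real $s$.

\subsection{The transmission problem}

Let $f\in L^2(\Om)$. The function $u=R(z)f$ is locally $H^2$ up to $\G$ from each side, and smooth up to $\G$ from each side if $f\in C^\infty(\overline\Om)$. It satisfies
\[
(\Delta+n^2z^2)u=-n^2f\ \text{ in }\Om,\qquad(\Delta+z^2)u=0\ \text{ outside }\overline\Om,\qquad u^-=u^+,\quad\p_\nu^-u=\alpha\p_\nu^+u\ \text{ on }\G,
\]
where $-$ and $+$ denote interior and exterior traces. If $u^\sharp\in H^2(\Om)$ is any function whose Cauchy data are the exterior Cauchy data of $u$, then
\begin{equation}\label{rep}
u(x)=\int_\Om\frac{e^{iz|x-x'|}}{4\pi|x-x'|}F(x')\,dx'\quad(x\notin\overline\Om),\qquad F:=-(\Delta+z^2)u^\sharp.
\end{equation}
This is Green's formula for $\Im z>0$, and it persists by continuation. For $z=\la-iA$, the trace theorem gives a choice of $u^\sharp$ for which, on any fixed ball $B$,
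\begin{equation}\label{crude}
\|F\|_{L^2(\Om)}\le C\la^2\|u\|_{H^2(\Om)},\qquad\|u\|_{H^1(B\setminus\overline\Om)}\le C\la^3e^{CA}\|u\|_{H^2(\Om)}.
\end{equation}
For $q\in H^2(\Om)$ and $q^+\in H^2(\R^3\setminus\overline\Om)$ with bounded support, integration by parts gives
\begin{equation}\label{green}
\begin{split}
n^2\int_\Om fq={}&-\int_\Om u\,(\Delta+n^2z^2)q-\alpha\int_{\R^3\setminus\Om}u\,(\Delta+z^2)q^+\\
&+\int_\G\big[u\,(\p_\nu q-\alpha\p_\nu q^+)-(q-q^+)\,\p_\nu^-u\big].
\end{split}
\end{equation}
The next lemma is proved in Appendix \ref{a:1}.

\begin{lemma}\label{l:apriori}
Let $z=\la-iA$.
\begin{enumerate}[(a)]
\item For $f\in L^2(\Om)$ and $u=R(z)f$, we have $\|u\|_{H^2(\Om)}\le\la^C(\|u\|_{L^2(\Om)}+\|f\|_{L^2(\Om)})$.
\item Let $n>1$ and $K_\delta:=\{x\in\Om:\operatorname{dist}(x,\G)\ge\delta/4\}$. There is a constant $C_1$ such that, for each sufficiently small $\delta>0$ and all large $\la$,
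\[
\|R_\Om(z)\|\le\la^Ce^{C_1\delta A}\big(1+\|R_{K_\delta}(z)\|\big).
\]
\end{enumerate}
\end{lemma}

All our lower bounds are obtained as follows. Suppose that $\|q\|_{L^2(\Om)}\ge\la^{-2}$ and that, for $f=\bar q$, the right side of \eqref{green} is bounded by $\eta\|u\|_{H^2(\Om)}$. Then Lemma \ref{l:apriori}(a) gives
\begin{equation}\label{lower}
1+\|R_\Om(z)\|\ge\la^{-C}\eta^{-1}.
\end{equation}

\subsection{Pole expansions}

We use two modes of convergence. The \emph{operator sense} is the weak operator topology on $L^2(\Om)$. The weaker \emph{interior sense} is the convergence of kernels in $\mathcal D'(\Om\times\Om)$. The coefficients of the polynomials $B_j$ below are bounded operators in the first case and distributions in the second.

\begin{definition}\label{d:pole}
A pole expansion is a representation
\[
R_\Om(z)=\sum_{j\ge1}\frac{B_j(z)}{b_j(z)},
\]
valid for each $z$ in some nondegenerate segment of $\CC$, with the following properties for some integer $d$. The $B_j$ are polynomials and the $b_j$ are scalar polynomials, all of degree at most $d$. The number of indices $j$ for which $b_j$ has a zero in $|z|\le r$ is $O(r^d)$ as $r\to\infty$.
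\end{definition}

The counting function of the resonances grows polynomially \cite[Chapter 4]{DZ}, so \eqref{ML} is of this form. We do not require the zeros of $b_j$ to be resonances.

\begin{definition}\label{d:time}
A modal expansion after time $t_0>0$ is a representation
\[
U(t):=1_\Om\frac{\sin(t\sqrt H)}{\sqrt H}1_\Om=\sum_{j\ge1}e^{-iz_jt}B_j(t),
\]
converging locally uniformly for $t>t_0$, where $\Im z_j\le0$, the $B_j$ are polynomials of degree at most $d$, and $\#\{j:|z_j|\le r\}=O(r^d)$ for some $d$.
\end{definition}

\begin{lemma}\label{l:exp}
Suppose that there is a pole expansion, in which case we set $t_0=0$, or a modal expansion after time $t_0$. If it holds in the operator sense, there are $p$ and $r_m\to\infty$ such that
\begin{equation}\label{upper}
\|R_\Om(z)\|\le|z|^pe^{2t_0|\Im z|}\qquad\text{for }|z|=r_m.
\end{equation}
If it holds in the interior sense, then for each compact $K\subset\Om$ a bound of the same form holds for $R_K(z)$, for $|z|=r_m$ and $\Im z\le0$.
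\end{lemma}

\begin{proof}
Choose $r_m\in[m,m+1]$ so that the circle $|z|=r_m$ has distance at least $cm^{-d}$ from the zeros of the $b_j$, or from the $z_j$. We first assume convergence in the operator sense.

\textbf{Case 1}: pole expansions. Put $\mathcal R_j:=B_j/b_j$. Shrink the segment so that it has positive distance from the resonances and from the zeros of all $b_j$. Normalize the $b_j$ to be $1$ at its midpoint, so that they are uniformly bounded on it. The Banach-Steinhaus theorem, applied at $d+1$ points, gives $\|B_j(z)\|\le C(1+|z|)^d$ uniformly in $j$.

Let $\mathcal I$ be Lagrange interpolation at $2d+1$ points of the segment, and let $\varpi$ be the monic polynomial with these roots. On the segment,
\begin{equation}\label{interp}
R_\Om-\mathcal IR_\Om=\sum_j(\mathcal R_j-\mathcal I\mathcal R_j).
\end{equation}
Terms with constant $b_j$ vanish. For the others, let $\ell_j$ be the smallest modulus of a zero of $b_j$. If $r$ is large, $|z|\le r$ and $\ell_j\ge4r$, then $|b_j|\ge c$ on $|w|=\ell_j/2$, and
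\[
(\mathcal R_j-\mathcal I\mathcal R_j)(z)=\frac{\varpi(z)}{2\pi i}\oint_{|w|=\ell_j/2}\frac{\mathcal R_j(w)\,dw}{\varpi(w)(w-z)}=O(r^{2d+1}\ell_j^{-d-1}).
\]
These bounds are summable in $j$, so \eqref{interp} continues meromorphically to $\CC$. On $|z|=r_m$, each of the $O(m^d)$ remaining terms is $O(m^C)$. This proves \eqref{upper}.

\textbf{Case 2}: modal expansions. Put $t_1:=3t_0/2$. Uniform boundedness at $d+1$ points of $(t_0,t_1)$ shows that the coefficients of $B_j$ are $O(e^{t_1|\Im z_j|})$. Let $\vartheta$ be smooth, with $\vartheta=0$ for $t\le t_1$ and $\vartheta=1$ for $t\ge2t_0$. Integration by parts in $t$ shows that the series for $e^{-t}\vartheta U$ converges in $\mathcal S'(\R)$. Hence, for $\Im z>1$,
\[
R_\Om(z)=\int_0^{2t_0}e^{izt}(1-\vartheta)U\,dt+\sum_jB_j(-i\p_z)\Big[\frac i{z-z_j}\int e^{i(z-z_j)t}\vartheta'(t)\,dt\Big].
\]
The last integral and its derivatives are $O\big((1+|z-z_j|)^{-d-1}e^{2t_0|\Im z|-t_1|\Im z_j|}\big)$. So the formula continues to $\CC$ and gives \eqref{upper}.

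Now assume convergence in the interior sense, and take $K\subset\Om'\Subset\Om$. A convergent sequence of distributions is bounded in $H^{-k}(\Om'\times\Om')$ for some $k$. The arguments above therefore give \eqref{upper} for $G$ in such a norm. Since $G$ is symmetric, $G-n^2e^{-inz|x-x'|}/(4\pi|x-x'|)$ is annihilated by $\Delta_x+\Delta_{x'}+2n^2z^2$. For $\Im z\le0$ the subtracted kernel is uniformly bounded in $L^2(\Om\times\Om)$. Interior elliptic regularity then bounds $G$ in $L^2(K\times K)$, with the loss of a power of $|z|$.
\end{proof}

\section{Existence of a pole expansion for the ball}\label{s:ball}

By scaling, it suffices to treat the unit ball. Let $R_l(z)$ be the part of $R_\Om(z)$ acting on spherical harmonics of degree $l$. We need estimates that are uniform in $l$.

\begin{lemma}\label{l:ball}
There are entire functions $N_l$, and sets $Z_l\subset\CC$ containing their zeros, such that $N_lR_l$ is entire and the following hold for large $r$, uniformly in $l$.
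\begin{enumerate}[(a)]
\item The set $Z_l$ has at most $Cr$ points in $|z|\le r$, and none if $l\ge r^3$.
\item If $|z|=r$ and $\varrho:=\min(1,\operatorname{dist}(z,Z_l))$, then $\|R_l(z)\|\le(r/\varrho)^C$.
\item If $|z_0|=r$, then $N_l$ has at most $C$ zeros, counted with multiplicity, in $|z-z_0|\le r^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf j$ and $\mathsf h$ be the multiples of $z^{-l}j_l(nz)$ and $z^{l+1}h_l^{(1)}(z)$ that equal $1$ at the origin. Put
\[
a:=l+z\mathsf j'/\mathsf j,\qquad b:=-l-1+z\mathsf h'/\mathsf h,\qquad\Lambda:=a-\alpha b,\qquad N_l:=\mathsf j\mathsf h\Lambda/\Lambda(0).
\]
Thus $a$ and $b$ are the eigenvalues of the interior and exterior Dirichlet to Neumann maps, and $\Lambda(0)=l+\alpha(l+1)$. Up to a constant, $N_l$ is the Wronskian in the denominator of the radial Green function, so $N_lR_l$ is entire. Let $R_D$ be the Dirichlet resolvent of $-n^{-2}\Delta$ in degree $l$, and let $\mathcal K$ be the corresponding Poisson operator, which is a multiple of the transpose of $\p_\nu R_D$. Then
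\begin{equation}\label{krein}
R_l=R_D-\Lambda^{-1}\mathcal K\,\p_\nu R_D.
\end{equation}

The power series of the Bessel functions give $|\mathsf j|\le e^{n|z|}$ and $|\mathsf h|\le e^{2|z|}$ for all $l$. For $l\ge r^3$ they give $\mathsf j,\mathsf h=1+O(1/r)$ on $|z|\le2r$, whence $\Lambda=\Lambda(0)+O(1/r)$ on $|z|\le r$. Each $F\in\{\mathsf j,\mathsf h,N_l\}$ satisfies $F(0)=1$ and $|F|\le Ce^{C|z|}$. By Jensen's formula, $F$ has at most $Cr$ zeros $z_i$ in $|z|\le4r$. By the Borel-Carath\'eodory inequality,
\begin{equation}\label{logder}
F'/F=\sum_{|z_i|\le4r}(z-z_i)^{-1}+O(1)\qquad\text{for }|z|\le2r.
\end{equation}

Put $L:=l(l+1)$. Bessel's equation gives $za'=L-n^2z^2-a-a^2$ and $zb'=L-z^2-b-b^2$. Hence
\[
X:=z\Lambda'+(1+a+\alpha b)\Lambda=(1-\alpha)L-(n^2-\alpha)z^2+\alpha(1-\alpha)b^2.
\]
We now eliminate $b$. If $\alpha=1$, then $X=(1-n^2)z^2$ and we set $p_l:=1$. If $\alpha\ne1$ and $l=0$, then $b=iz-1$ and we set $p_0:=X$. Otherwise $X=\alpha(1-\alpha)(b^2-P)$, where $P:=\frac{(n^2-\alpha)z^2}{\alpha(1-\alpha)}-\frac L\alpha$. Modulo $b^2-P$, the function $z(b^2-P)'$ equals $2b(L-z^2-P)-(2P+zP')$. In this case we set
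\[
p_l:=4P(L-z^2-P)^2-(2P+zP')^2.
\]
In all cases $p_l$ is a polynomial of degree at most six with $|p_l(0)|\ge c$. It has no zero in $|z|\le r$ when $l\ge r^3$, and
\begin{equation}\label{elim}
|p_l|\le C(|z|+L+|b|)^C(|X|+|X'|)\qquad\text{for }|z|\ge1.
\end{equation}
Let $Z_l$ be the zero set of $\mathsf j\mathsf hN_lp_l$. This gives (a).

Let $|z|=r$ and $l\le(2r)^3$. By \eqref{logder} and Cauchy's inequalities, $a,b,a',b',\Lambda'/\Lambda$ and $\Lambda''/\Lambda$ are bounded by $(r/\varrho)^C$. Factoring $p_l$ gives $|p_l(z)|\ge c(\varrho/r)^6$. So \eqref{elim} yields
\begin{equation}\label{Llow}
|\Lambda(z)|\ge(\varrho/r)^C.
\end{equation}
For larger $l$ we have $|\Lambda(z)|\ge1$. The poles of $R_D$ are the zeros of $\mathsf j$, so self-adjointness and elliptic regularity give $\|R_D\|_{L^2\to H^2}\le Cr^2/\varrho^2$. Now (b) follows from \eqref{krein}.

For (c) we may assume $l\le(2r)^3$. The equations $\mathsf j''+(2l+2)\mathsf j'/z+n^2\mathsf j=0$ and $\mathsf h''-2l\mathsf h'/z+\mathsf h=0$ have coefficients $O(r^2)$ near $z_0$. Therefore $Y:=(|\mathsf j|+|\mathsf j'|)(|\mathsf h|+|\mathsf h'|)$ varies by a bounded factor on $|z-z_0|\le r^{-3}$, and $|N_l|\le CrY(z_0)$ there. By (a), there is $z_1$ with $|z_1-z_0|\le r^{-4}$ and $\operatorname{dist}(z_1,Z_l)\ge cr^{-5}$. By \eqref{logder} and \eqref{Llow}, $|N_l(z_1)|\ge r^{-C}Y(z_0)$. Jensen's formula about $z_1$, with radii $2r^{-4}$ and $r^{-3}/2$, bounds the number of zeros by $C\log r/\log(r/4)$.
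\end{proof}

\begin{theorem}\label{th:ball}
If $\Om$ is a ball, there is a pole expansion that converges absolutely in operator norm away from the resonances.
\end{theorem}

\begin{proof}
For each $l$, join two large zeros $z,z'$ of $N_l$ if $|z-z'|\le\min(|z|,|z'|)^{-5}$, and call the connected components clusters. The remaining zeros, which are finite in number over all $l$, each form a cluster. By Lemma \ref{l:ball}(c), the clusters have bounded total multiplicity. By (a), only $O(r^4)$ of them meet $|z|\le r$. A cluster near $|z|=r$ is separated from the other zeros of $N_l$ by a contour, made of circular arcs of radius between $r^{-5}/4$ and $r^{-5}/2$, at distance at least $cr^{-6}$ from $Z_l$. By (b), the principal part of $(z-i)^{-p}R_l(z)$ at this cluster is $O(r^{C-p})$ on fixed compact sets. For large $p$, these principal parts are absolutely summable.

By (a), there are arbitrarily large circles $|z|=r$ at distance at least $cr^{-3}$ from $\bigcup_lZ_l$. They split no cluster, and $\|R_\Om\|\le r^C$ on them. By Cauchy's formula, $(z-i)^{-p}R_\Om(z)$ is the sum of its principal part at $i$ and of the principal parts above, if $p$ is large. It remains to multiply by $(z-i)^p$.
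\end{proof}

\section{Resolvent growth for a non-convex resonator}\label{s:nc}

We first find a ray that starts in $\Om$, is reflected once from the outside, and escapes.

\begin{lemma}\label{l:ray}
Let $\Om$ be non-convex. There are $y_0\in\G$ and a unit vector $\theta'$, with $\theta'\cdot\nu(y_0)$ positive and as small as we wish, such that the half-line $\{y_0+t\theta':t>0\}$ misses $\overline\Om$, while $y_0-\ell\theta\in\Om$ for some $\ell>0$. Here $\theta:=\theta'-2(\theta'\cdot\nu(y_0))\nu(y_0)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex hull of $\overline\Om$. If $\p\mathcal C\subset\overline\Om$, the connectedness of the exterior gives $\overline\Om=\mathcal C$, which is excluded. A supporting plane at a point of $\p\mathcal C\setminus\overline\Om$ meets $\overline\Om$ in a non-convex set. So in suitable coordinates $\Om\subset\{x_3<0\}$, the points $0$ and $(t_2,0,0)$ lie on $\G$, and $(t_1,0,0)\notin\overline\Om$, where $0<t_1<t_2$.

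For small $\delta>0$, the points $x_0:=(0,0,-\delta)$ and $(t_2,0,-\delta)$ lie in $\Om$, and the half-lines
\[
L_\gamma:=\{(t,0,\gamma t-\delta):t\ge t_1\},\qquad0\le\gamma\le\delta/t_1,
\]
start outside $\overline\Om$. The first of them meets $\Om$ and the last misses $\overline\Om$. Take the largest $\gamma$ for which $L_\gamma$ meets $\overline\Om$. This half-line misses $\Om$, so it is tangent to $\G$ at its last contact point $y_*$. Let $\theta'$ be its direction.

By Sard's theorem, there are lines of direction $\theta'$ that are transversal to $\G$ and pass through points of $\Om$ tending to $y_*$. Their last intersections $y_0$ with $\G$ tend to $y_*$. Hence $0<\theta'\cdot\nu(y_0)\to0$ and $\theta\to\theta'$. With $\ell:=|y_*-x_0|$, we get $y_0-\ell\theta\to x_0\in\Om$.
\end{proof}

\begin{theorem}\label{th:nc}
Let $\Om$ be non-convex. There are $c,M_0>0$ such that, for each $M\ge M_0$ and all large $\la$,
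\[
\|R_\Om(\la-iA)\|\ge e^{cA},\qquad A=M\log\la.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}: three beams. Take $y_0,\theta,\theta',\ell$ from Lemma \ref{l:ray}. On $\G$ near $y_0$ put $\xi_0:=-\theta\cdot\nu>0$. Define $\xi$ by $\xi^2=n^2-1+\xi_0^2$, with $\xi>0$ if $n>1$ and $i\xi>0$ if $n<1$. We choose $y_0$ with $\xi_0$ so small that this is possible and $\xi\ne\alpha\xi_0$.

Let $\phi_1:=\theta\cdot(x-y_0)$. Near $y_0$, solve
\[
|\nabla\phi_2|^2=1,\quad\nabla\Phi\cdot\nabla\Phi=n^2,\qquad\phi_2=\Phi=\phi_1,\quad\p_\nu\phi_2=\xi_0,\quad\p_\nu\Phi=\xi\ \text{ on }\G.
\]
Fix a small $\delta>0$, so that in particular $\{y_0+t\theta:|t|\le2\delta\}$ meets $\G$ only at $y_0$. Then fix $r\ll\delta$. We use the geometrical optics solutions
\[
q_1=e^{iz\phi_1}a_1,\qquad q_2=e^{iz\phi_2}a_2,\qquad q_3=e^{iz\Phi}a_3,
\]
the first two for the exterior equation and the third for the interior one. The amplitudes are polynomials of high degree in $1/z$ whose coefficients solve the usual transport equations. When $n<1$, we solve for $\Phi$ and $a_3$ as Taylor polynomials of high degree in $s$. This suffices because then $|e^{iz\Phi}|\le e^{CA-c\la|s|}$.

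The amplitude $a_1$ is supported in the tube of radius $r$ about the line $y_0+\R\theta$, and its leading term is $1$ on this line. We keep $q_1$ only where $-\ell\le\phi_1\le\delta$. Both ends of this piece of the tube lie in $\Om$, so $q_1$ is smooth in the exterior. Its support meets $\G$ within distance $Cr$ of $y_0$, and otherwise only where $\phi_1\le-\delta$.

The boundary values of $a_2$ and $a_3$ near $y_0$ are determined, order by order, by $q_3=q_1+q_2$ and $\p_\nu q_3=\alpha\p_\nu(q_1+q_2)$. At each order this is a $2\times2$ system, solvable because $\xi\ne\alpha\xi_0$. At leading order, $a_3(y_0)=2\alpha\xi_0/(\alpha\xi_0-\xi)\ne0$. Set
\[
q:=\chi(s/\delta)q_3,\qquad q^+:=q_1+\chi(\phi_2/\delta)q_2.
\]
Since $|q|\ge c$ in $\Om$ within distance $h$ of $y_0$, we have $\|q\|_{L^2(\Om)}\ge\la^{-2}$.

\textbf{Step 2}: the errors in \eqref{green}. Here $e^{CA}$ is a power of $\la$. By \eqref{crude}, the truncation errors therefore contribute $O(\la^{-N})\|u\|_{H^2(\Om)}$, with $N$ as large as we please. The Cauchy data of $q_1$ away from $y_0$ are $O(\la e^{-\delta A})$. On the support of $q$ we have $|e^{iz\Phi}|\le e^{A(Cr-c|s|)}$. As $r\ll\delta$, the interior cutoff produces an error $O(\la e^{-c\delta A})$.

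It remains to estimate $\int u\,[\Delta,\chi(\phi_2/\delta)]q_2$. Insert \eqref{rep} and integrate first in $x$. The phase $|x-x'|+\phi_2(x)$ is stationary only if $x'$ lies on the half-line $\{x+t\nabla\phi_2(x):t\ge0\}$. For small $r$ and $x$ in the support of the commutator, this half-line misses $\overline\Om$, by Lemma \ref{l:ray} and compactness. Repeated integration by parts bounds the term by $O(\la^{-N})\|u\|_{H^2(\Om)}$.

Thus \eqref{lower} holds with $\eta=C\la e^{-cA}$, where $c$ does not depend on $M$. For large $M$, the powers of $\la$ are absorbed by decreasing $c$.
\end{proof}

\section{Resolvent growth for a convex resonator}\label{s:cv}

In this section $\Om$ is convex and is not a ball. No exterior ray returns to $\G$, and we use creeping waves instead.

\subsection{A point of varying curvature}

\begin{lemma}\label{l:geo}
There are $y_0\in\G$ and a unit tangent vector $X$ at $y_0$ such that $W(y_0)>0$ and $(\nabla_XW)X\cdot X>0$.
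\end{lemma}

\begin{proof}
The set $\{W>0\}$ is open and nonempty. Suppose that the odd function $X\mapsto(\nabla_XW)X\cdot X$ vanishes at all its points. By the Codazzi equations $\nabla W$ is totally symmetric, so $\nabla W=0$ there, and the principal curvatures are locally constant. If they were distinct, the principal directions would be parallel and the Gauss curvature would vanish. Hence $W$ is a constant positive multiple of the identity on each component of $\{W>0\}$. Such a component is closed, so it is all of $\G$, and $\G$ is a sphere.
\end{proof}

We fix this $y_0$. Creeping waves decay along complex normal rays, so we shall apply \eqref{green} on such rays. The following lemma, proved in Appendix \ref{a:2}, controls $u$ there without the factor $e^{CA}$ of \eqref{crude}.

\begin{lemma}\label{l:scaled}
Let $A=\beta\la^{1/3}$ with $\beta>0$ fixed, let $f\in C^\infty(\overline\Om)$, and put $u=R(z)f$. For small $|s|$, the exterior function $\tilde u(y,s)$ extends holomorphically in $s$ to the sector $|\arg s|\le2\pi/5$. The extension is smooth up to $s=0$ and solves $(\tD+z^2)\tilde u=0$. Moreover, there are a neighborhood $\mathcal U\subset\G$ of $y_0$ and $s_0>0$, independent of $\la$ and $f$, such that
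\[
\|\tilde u(y,\sigma t)\|_{L^2(\mathcal U\times(0,s_0))}\le\la^C\|u\|_{H^2(\Om)}\qquad\text{if }|\sigma|=1,\ |\arg\sigma-\pi/3|\le1/10.
\]
\end{lemma}

\subsection{Localized creeping waves}

Put $\omega:=e^{i\pi/3}$, $\vep:=z^{-1/3}$ and $\sigma:=\omega\vep^2/|\vep|^2$. On the ray $s=\sigma t$, the symbol $\p_s$ means $\sigma^{-1}\p_t$.

\begin{lemma}\label{l:creep}
There is $\beta>0$ with the following property. Let $A=\beta\la^{1/3}$, let $\mathcal U$ be a neighborhood of $y_0$, and let $N\ge1$. For large $\la$ there are $q\in C^\infty(\overline\Om)$ and an $H^2$ function $\tilde q^+$ on $\G\times\sigma[0,\infty)$, supported in $\mathcal U\times\sigma[0,\la^{-1/3}]$, such that $\|q\|_{L^2(\Om)}\ge\la^{-2}$, $q=\tilde q^+$ on $\G$, and
\begin{equation}\label{resid}
\|(\Delta+n^2z^2)q\|_{L^2}+\|(\tD+z^2)\tilde q^+\|_{L^2}+\|\p_\nu q-\alpha\p_s(J^{-1/2}\tilde q^+)\|_{L^2(\G)}\le\la^{-N}.
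\end{equation}
If $\G$ is real analytic, the right side can be replaced by $e^{-cA}$.
\end{lemma}

\begin{proof}
We first assume that $\G$ is analytic.

\textbf{Step 1}: the phases. Choose Fermi coordinates $(y_1,y_2)$ on $\G$, centered at $y_0$, such that $\p_1=\nabla_\G y_1$ is a unit geodesic field equal to $X$ at the origin. The normal curvature $\kappa:=W\p_1\cdot\p_1$ satisfies $\kappa(0)>0$ and $\p_1\kappa(0)>0$. Let $-\zeta_1$ be the first zero of $\operatorname{Ai}$. On $T>0$, the operator
\[
\mathcal A_y:=-\p_T^2+2\kappa(y)T
\]
has the simple Dirichlet eigenvalue $\mu(y):=\zeta_1(2\kappa)^{2/3}$. The eigenfunction $\mathbf e(y,T)$ is the multiple of $\operatorname{Ai}((2\kappa)^{1/3}T-\zeta_1)$ with $\int\mathbf e^2dT=1$. We write $\mathbf e':=\p_T\mathbf e(y,0)\ne0$. Define $\beta$ and $\psi$ by
\[
\beta:=\tfrac{\sqrt3}4\mu(0),\qquad2i\omega^2\p_1\psi=\mu,\qquad\psi(0,y_2)=-C_2y_2^2.
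\]
Then $\p_1(\beta y_1+\Re\psi)=\frac{\sqrt3}4(\mu(0)-\mu(y))$. Since $\p_1\mu(0)>0$, the function $\beta y_1+\Re\psi$ has a nondegenerate maximum, equal to $0$, at the origin if $C_2$ is large.

Put $\xi:=\sqrt{n^2-1}$ if $n>1$, and $\xi:=-i\sqrt{1-n^2}$ if $n<1$. As $\xi\ne0$, the Cauchy-Kovalevskaya theorem gives analytic solutions near $y_0$ of
\[
\nabla\Phi\cdot\nabla\Phi=n^2,\quad\nabla\Phi\cdot\nabla\Psi=0,\qquad\Phi=y_1,\quad\p_\nu\Phi=\xi,\quad\Psi=\psi\ \text{ on }\G.
\]
Let $E:=e^{iz\Phi+\Psi/\vep}$ and $E_0:=E|_\G$. Note that $1/\vep=\la^{1/3}+O(\la^{-1/3})$. If $n>1$, then $\Phi$ is real and $\p_\nu(\beta\Phi+\Re\Psi)=\beta(\xi+1/\xi)>0$ at $y_0$. If $n<1$, then $\Re(iz\xi s)=\la|\xi|s$. In both cases, near $y_0$,
\begin{equation}\label{gauss}
|E|\le C\exp\big(-c\la^{1/3}(|y|^2+|s|)\big)\qquad\text{for }s\le0.
\end{equation}

\textbf{Step 2}: the amplitude equations. We look for
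\begin{equation}\label{ansatz}
q=\vep E\,b(x),\qquad\tilde q^+=E_0\big(a(y)\mathbf e(y,T)+\vep v(y,T)\big),\qquad s=\omega\vep^2T,
\end{equation}
subject to $v(y,0)=b|_\G$, so that the Dirichlet traces agree. From \eqref{lap}, $\omega^3=-1$ and the equation for $\psi$, we obtain
\[
-\omega^2\vep^4E_0^{-1}(\tD+z^2)E_0=\mathcal A_y-\mu+\vep\mathcal Y+\vep^2\mathcal R,
\]
where
\[
\mathcal Y:=-i\omega^2(2\p_1+\Delta_\G y_1),\qquad\mathcal R=\sum_{j+|\gamma|\le2}r_{j\gamma}(y,T,\vep)\,T^j(\vep\p_y)^\gamma.
\]
For $T\le1/|\vep|$, the $r_{j\gamma}$ are holomorphic in $y$ and uniformly bounded on a fixed complex neighborhood of $0$. We redefine them to be zero for $T>1/|\vep|$. In the interior, with $\mathcal T:=2\nabla\Phi\cdot\nabla+\Delta\Phi$ and $D:=\vep\nabla+\nabla\Psi$,
\[
E^{-1}(\Delta+n^2z^2)E=i\vep^{-3}(\mathcal T-i\vep D\cdot D).
\]
Hence, for $T\le1/|\vep|$, the exterior, boundary and interior residuals in \eqref{resid} are the three components of $(\mathcal L_0+\mathcal L_1)(a,v,b)$, multiplied by $E_0$ or $E$ and by constants of size $O(\la)$. Here
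\begin{align*}
\mathcal L_0(a,v,b)&:=\big((\mathcal A_y-\mu)v+\mathcal Y(a\mathbf e),\ \ i\xi b|_\G-\alpha\omega^{-1}\mathbf e'a,\ \ \mathcal Tb\big),\\
\mathcal L_1(a,v,b)&:=\vep\big(\mathcal Yv+\mathcal R(a\mathbf e+\vep v),\ \ [\vep\nu\cdot Db-\alpha\omega^{-1}\p_Tv+\tfrac\alpha2\vep^2(\operatorname{tr}W)v]_{s=0},\ \ -iD\cdot Db\big).
\end{align*}

\textbf{Step 3}: inversion of $\mathcal L_0$. Let $\mathcal X:=e^{-T}L^2(\R_+)$ and $\mathcal V:=\{v:v,v',v'',Tv\in\mathcal X\}$. Extend $(y_1,y_2)$ to holomorphic coordinates $(y_1,y_2,y_3)$ near $y_0$ in which $\G$ is given by $y_3=0$ and $\nabla\Phi\cdot\nabla=\p_3$. For a small $r_0$ and $r_0/4\le r\le r_0$, let $\|\cdot\|_r$ be the supremum norm of holomorphic functions on the polydisc of radius $r$. We measure $v$ in $\mathcal V$, and the first component of a right side in $\mathcal X$.

We solve $\mathcal L_0(a,v,b)=(F_1,F_2,F_3)$. The second equation expresses $b|_\G$ through $a$ and $F_2$. Since $\int\mathbf e\,\p_1\mathbf e\,dT=0$, testing the first equation against $\mathbf e$ gives
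\begin{equation}\label{transp}
\mathcal Ya-\mathbf e'\,b|_\G=\int_0^\infty F_1\mathbf e\,dT.
\end{equation}
This is a linear differential equation for $a$ in the variable $y_1$. We solve it with $a=0$ on $y_1=0$, and it bounds both $a$ and $\p_1a$ on the same polydisc.

Conjugation by $e^T$ is a relatively compact perturbation of $\mathcal A_0$. So $\mathcal A_0-\mu(0)$, with the Dirichlet condition, is Fredholm of index zero from $\mathcal V$ to $\mathcal X$. Its kernel is spanned by $\mathbf e$, and its range is annihilated by $\mathbf e$. It follows that
\[
\mathcal V\times\CC\ni(v,k)\mapsto\Big((\mathcal A_y-\mu)v+k\mathbf e,\ v(0),\ \int v\mathbf e\,dT\Big)\in\mathcal X\times\CC^2
\]
has a bounded holomorphic inverse for $y$ near $0$. Apply this inverse to $(F_1-\mathcal Y(a\mathbf e),b|_\G,0)$. By \eqref{transp} we get $k=0$, and this yields $v$. Finally, integrating $\mathcal Tb=F_3$ in $y_3$ yields $b$.

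We have constructed a right inverse $\mathcal E$ of $\mathcal L_0$ with $\|\mathcal EF\|_r\le C\|F\|_r$. The same procedure, with $F=0$ and with $a=1$ on $y_1=0$, gives $U_0=(a_0,v_0,b_0)\in\ker\mathcal L_0$ with $b_0(y_0)\ne0$.

\textbf{Step 4}: summation and cutoffs. On the support of $\mathcal R$ we have $|\vep|T^2\le T$. Cauchy's inequalities therefore give
\[
\|\mathcal L_1U\|_{r'}\le\frac{C|\vep|}{r-r'}\|U\|_r\qquad\text{if }r-r'\ge|\vep|.
\]
Put $U_j:=(-\mathcal E\mathcal L_1)^jU_0$. Decreasing the radius in $j$ equal steps, we obtain $\|U_j\|_{r_0/2}\le C(C_3j|\vep|)^j$ for $j|\vep|\le r_0/2$, with some $C_3\ge2/r_0$. Let $j_*:=\lfloor(2C_3|\vep|)^{-1}\rfloor$ and $(a,v,b):=\sum_{j\le j_*}U_j$. Then
\[
\|(a,v,b)-U_0\|_{r_0/2}=O(|\vep|),\qquad\|(\mathcal L_0+\mathcal L_1)(a,v,b)\|_{r_0/4}=\|\mathcal L_1U_{j_*}\|_{r_0/4}\le C2^{-j_*}.
\]
Multiply both functions in \eqref{ansatz} by $\chi(|y|/\delta)$, with $\delta$ small. Multiply $q$ also by $\chi(s/\delta)$, and $\tilde q^+$ by $\chi(|\vep|T)$. By \eqref{gauss} and the weight in $\mathcal V$, these cutoffs create errors $O(e^{-c\la^{1/3}})$. This proves \eqref{resid} with $e^{-cA}$. Finally, $|q|\ge c|\vep|$ within distance $h$ of $y_0$, so $\|q\|_{L^2(\Om)}\ge c\la^{-11/6}$.

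\textbf{Step 5}: smooth boundaries. We now take $y$ real, and we regard $\Phi,\Psi$ and $b$ as formal power series in $s$ with smooth coefficients. Their equations determine these coefficients recursively, since $\xi\ne0$. Step 3 then produces smooth functions of $y$, and $U_j=O(|\vep|^j)$, together with all $y$-derivatives and for each Taylor coefficient. We stop the sum at a large fixed index and truncate the power series at a large fixed order $k$. The estimate \eqref{gauss} still holds. The truncation in $s$ does not affect the boundary conditions, and it adds an interior error $O(\la^2|s|^{k-1}|E|)=O(\la^{2-(k-1)/3})$. This gives \eqref{resid} for any $N$.
\end{proof}

\begin{theorem}\label{th:cv}
Let $\Om$ be convex and not a ball. There is $\beta>0$ such that, for each $N$ and all large $\la$,
\[
\|R_\Om(\la-iA)\|\ge\la^N,\qquad A=\beta\la^{1/3}.
\]
If $\G$ is real analytic, then $\|R_\Om(\la-iA)\|\ge e^{cA}$ on this curve, for some $c>0$ and all large $\la$.
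\end{theorem}

\begin{proof}
Take $q,\tilde q^+$ from Lemma \ref{l:creep}, with $\mathcal U$ from Lemma \ref{l:scaled}, and let $u=R(z)\bar q$. The function $\tilde u$ solves $(\tD+z^2)\tilde u=0$ on the ray $s=\sigma t$, and its Cauchy data are those of the real exterior solution. So \eqref{green} holds with $q^+=J^{-1/2}\tilde q^+$ and with the exterior integral replaced by
\[
\sigma\int_0^{s_0}\!\!\int_\G\tilde u\,(\tD+z^2)\tilde q^+\,dy\,dt.
\]
By the two lemmas, \eqref{lower} applies with $\eta=\la^{C-N}$, or with $\eta=\la^Ce^{-cA}$ in the analytic case.
\end{proof}

\section{Characterization of the ball}\label{s:main}

We can now prove the main results. Recall that $\tau>0$ is arbitrary and $c_1\ne c_0$.

\begin{theorem}\label{th:main}
Let $\Om\subset\R^3$ be a nonempty bounded open set with smooth boundary and connected exterior. The following statements are equivalent.
\begin{enumerate}[(a)]
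\item $\Om$ is a ball.
\item $R_\Om$ has a pole expansion in the operator sense.
\item There are a number $p$ and closed curves $\mathcal C_m$ winding around the origin, with $\operatorname{dist}(0,\mathcal C_m)\to\infty$, such that $\|R_\Om(z)\|\le|z|^p$ on every $\mathcal C_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{th:ball} shows that (a) implies (b), and Lemma \ref{l:exp} shows that (b) implies (c). Suppose that $\Om$ is not a ball, and let $p$ be given. By Theorem \ref{th:nc} with $M$ large, or by Theorem \ref{th:cv}, we have $\|R_\Om(z)\|>|z|^p$ along a curve running to infinity. For large $m$, $\mathcal C_m$ winds around the starting point of this curve and therefore meets it. So (c) fails.
\end{proof}

\begin{theorem}\label{th:int}
Let $\Om$ be as in Theorem \ref{th:main}. Assume that $\Om$ is non-convex, or that $\G$ is real analytic and $\Om$ is not a ball.
\begin{enumerate}[(a)]
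\item For some $t_0>0$, there is no modal expansion after time $t_0$ in the operator sense.
\item Let $c_1<c_0$. Then there is no pole expansion even in the interior sense. Moreover, for some $t_0>0$, there is no modal expansion after time $t_0$ in the interior sense.
\end{enumerate}
In particular, the Green function of a real analytic inclusion with $c_1<c_0$ has a pole expansion in $\mathcal D'(\Om\times\Om)$ if and only if the inclusion is a ball.
\end{theorem}

\begin{proof}
By Theorems \ref{th:nc} and \ref{th:cv}, there is $c>0$ such that, for every large $M$, we have $\|R_\Om(z)\|\ge e^{cA}$ along some curve $z=\la-iA(\la)$, $\la\to\infty$, with $M\log\la\le A\le C\la^{1/3}$. This contradicts \eqref{upper} if $t_0\le c/4$ and $M>2p/c$, which proves (a).

If $n>1$, choose $\delta$ in Lemma \ref{l:apriori}(b) with $C_1\delta\le c/4$. Then $\|R_{K_\delta}(z)\|\ge e^{cA/2}$ along the same curves, for large $M$ and $\la$. This contradicts the second part of Lemma \ref{l:exp} whenever $0\le t_0\le c/8$, and proves (b). The last assertion follows from (b) and Theorem \ref{th:ball}.
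\end{proof}

\begin{remark}
We end with two comments on the scope of these theorems.
\begin{enumerate}
\item They hold however small $\tau$ is, although the limiting Neumann problem has an orthonormal basis of modes. This is consistent with \cite{LS}, where the frequency stays in a fixed window as $\tau\to0$. Our obstruction lies at unbounded frequencies and unbounded depth, so it does not affect approximations by finitely many modes with a remainder.
\item We do not exclude summability methods, or series whose terms contain poles of unbounded total order. We also make no claim about the density of the linear span of the resonant states, which is a different property. For fast inclusions, and for convex ones that are smooth but not analytic, we prove failure in the operator sense only. The case $c_1=c_0$ is not treated.
\end{enumerate}
\end{remark}

\appendix
\section{Proofs of the a priori estimates}\label{s:app}

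\subsection{Proof of Lemma \ref{l:apriori}}\label{a:1}

By density we may take $f$ smooth. Put $D_h:=-h^2\Delta_\G$ and
\[
g:=u|_\G,\qquad g_1:=h\p_\nu^-u,\qquad|u|_\G^2:=\|g\|^2_{H^1_h(\G)}+\|g_1\|^2_{L^2(\G)}.
\]
We work on either side of $\G$, with $(t,m)=(s,1)$ outside and $(t,m)=(-s,n)$ inside. Primes denote $\p_t$, and unmarked norms are $L^2$ norms.

\medskip\noindent\textbf{Step 1}: a Carleman inequality. Let $\varphi(t)$ be a real quadratic polynomial with $\varphi''>0$ and $1\le m_\varphi:=\max_{[0,\delta]}|\varphi'|\le\la$. Let $v$ be smooth on $\G\times[0,\delta]$ and vanish near $t=\delta$. Write $e^\varphi(\tD+m^2z^2)e^{-\varphi}=P_1+P_2$, where
\[
P_1:=\p_t^2+Q,\qquad P_2:=-(2\varphi'\p_t+\varphi''+2im^2\la A),
\]
and $Q(t):=\operatorname{div}_\G(\mathsf G_s\nabla_\G)+V+m^2\Re z^2+\varphi'^2$ is self-adjoint on $L^2(\G)$. Integration by parts gives
\begin{align*}
2\Re\langle P_1v,P_2v\rangle={}&4\varphi''\|v'\|^2+2\int\varphi'\langle Q'v,v\rangle_\G\,dt\\
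&+\Big[2\varphi'\big(\|v'\|_\G^2+\langle Qv,v\rangle_\G\big)+2\varphi''\Re\langle v',v\rangle_\G+4m^2\la A\Im\langle v',v\rangle_\G\Big]_{t=0}.
\end{align*}
The second term is at least $4\varphi''\|\varphi'v\|^2-Cm_\varphi\la^2\|v\|_{H_h^1}^2$. Pairing $P_1v$ with $v$ gives
\[
\la^2\|v\|^2_{H^1_h}\le C\big(\la^2\|v\|^2+h^2\|P_1v\|^2+|\langle v'(0),v(0)\rangle_\G|\big).
\]
Hence, with a constant $C_*$ independent of $\varphi$ and of the small number $\delta$,
\begin{equation}\label{carl}
\|(P_1+P_2)v\|^2\ge\|P_2v\|^2+4\varphi''\big(\|v'\|^2+\|\varphi'v\|^2\big)+m_\varphi\la^2\big(\|v\|_{H_h^1}^2-C_*\|v\|^2\big)+\mathcal B,
\end{equation}
where
\[
\mathcal B:=\Big[2\varphi'\big(\|v'\|_\G^2+\langle Qv,v\rangle_\G\big)-(4m^2\la A+2\varphi''+Cm_\varphi)|\langle v',v\rangle_\G|\Big]_{t=0}.
\]

\medskip\noindent\textbf{Step 2}: proof of (a). Fix $\theta\in(0,1]$ and a small $\delta\le\theta^2/(2C_*)$. In the exterior, apply \eqref{carl} with $\varphi=\theta\la(-t+t^2/(4\delta))$ and $v=\chi(t/\delta)e^\varphi\tilde u$. The term $4\varphi''\|\varphi'v\|^2$ absorbs the one containing $C_*$, and $|\mathcal B|\le C\la^3|u|_\G^2$. The function $(P_1+P_2)v$ is supported where $e^\varphi\le e^{-c\la}$, and there we use \eqref{crude}. Therefore
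\begin{equation}\label{ext}
\|e^{-\theta\la t}\chi(t/\delta)\tilde u\|_{H_h^1}\le C|u|_\G+e^{-c\la}\|u\|_{H^2(\Om)}.
\end{equation}
Cut $u$ off in the exterior by $\chi(\la s)$. Elliptic regularity for the transmission problem gives
\[
\|u\|_{H^2(\Om)}\le\la^C\big(\|u\|_{L^2(\Om)}+\|f\|+\|u\|_{H^1(0<s<h)}\big).
\]
We bound the last term by \eqref{ext}, and use $|u|_\G\le C\|u\|_{H^{7/4}(\Om)}\le C\|u\|_{L^2(\Om)}^{1/8}\|u\|_{H^2(\Om)}^{7/8}$. Young's inequality gives (a).

\medskip\noindent\textbf{Step 3}: the Cauchy data when $n>1$. Put $\gamma_1:=(1+n^2)/2$ and $\gamma_2:=n^2+\alpha^2(\gamma_1-1)/8$. Fix $\theta\le1$ with $4\theta^2\le\min(\gamma_1-1,\gamma_2-n^2)$. Let $\Pi$ be the spectral projection onto $D_h\ge\gamma_1$ in the exterior, and onto $D_h\ge\gamma_2$ in the interior. On its range put $B:=(D_h-m^2)^{1/2}\ge2\theta$. For $w$ supported near $t=0$,
\[
\Pi\,hw'(0)+B\Pi w(0)=-\la\int_0^\infty e^{-\la tB}\Pi\,(h^2\p_t^2-D_h+m^2)w\,dt,
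\]
and
\[
(h^2\p_t^2-D_h+m^2)w=h^2(\tD+m^2z^2)w+h^2\operatorname{div}_\G\big((I-\mathsf G_s)\nabla_\G w\big)+O(h^{2/3})w.
\]
We have $I-\mathsf G_s=O(t)$ and $t\|e^{-\la tB}\Pi\,h\operatorname{div}_\G\|\le Che^{-3\theta\la t/2}$. The Cauchy-Schwarz inequality in $t$ yields
\[
\|\Pi\,hw'(0)+B\Pi w(0)\|\le Ch^{1/6}\|e^{-\theta\la t}w\|_{H_h^1}+C\|e^{-\theta\la t}(\tD+m^2z^2)w\|.
\]
We apply this in the exterior to the cutoff function in \eqref{ext}. In the interior we apply it to $w:=\chi(t/\delta)\tilde u$, where $\delta$ is now the parameter in (b). By Caccioppoli's inequality, the interior source $(\tD+n^2z^2)w$ is bounded by
\[
S:=\la^2\big(\|u\|_{L^2(K_\delta)}+\|f\|\big)+e^{-c\la}\|u\|_{H^2(\Om)}.
\]
We obtain
\begin{multline*}
\big\|1_{D_h\ge\gamma_1}\big(g_1+\alpha(D_h-1)^{1/2}g\big)\big\|+\big\|1_{D_h\ge\gamma_2}\big(g_1-(D_h-n^2)^{1/2}g\big)\big\|\\
\le Ch^{1/6}\big(|u|_\G+\|w\|_{H_h^1}\big)+CS.
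\end{multline*}
Consider the form $\|g_1\|^2+\langle(n^2-D_h)g,g\rangle$. It is positive definite on $D_h<\gamma_1$. On $\gamma_1\le D_h<\gamma_2$, the first relation gives $\frac12\|g_1\|^2\ge2(\gamma_2-n^2)\|g\|^2$, up to a multiple of the squared error. On $D_h\ge\gamma_2$, the two relations together bound $\|g_1\|$ and $\|g\|_{H_h^1}$ by a multiple of the error. Hence, with $c_*>0$ depending only on $n$ and $\alpha$,
\begin{equation}\label{pos}
\|g_1\|^2+\langle(n^2-D_h)g,g\rangle\ge c_*|u|_\G^2-o(1)\|w\|_{H_h^1}^2-CS^2.
\end{equation}

\medskip\noindent\textbf{Step 4}: proof of (b). Put $C_4:=(2n^2+1)/c_*$ and $C_5:=8C_4^2C_*$, and let $\delta\le1/(2C_5)$. In the interior, apply \eqref{carl} with $\varphi=C_4A(t+C_5t^2)$ and $v=e^\varphi w$. Then $C_4A\le m_\varphi\le2C_4A$. At $t=0$ we have $v=g$, $hv'=-g_1+o(1)g$ and $h^2Q=n^2-D_h+o(1)$. So \eqref{pos} and the choice of $C_4$ give
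\[
\mathcal B\ge-A\la^2\big(o(1)\|v\|_{H_h^1}^2+CS^2\big).
\]
The definition of $P_2$ gives $\la\|v\|\le A^{-1}\|P_2v\|+4C_4\|v'\|$. Since $A\to\infty$, the choice of $C_5$ implies
\[
\|P_2v\|^2+4\varphi''\|v'\|^2\ge C_*m_\varphi\la^2\|v\|^2.
\]
Thus \eqref{carl} yields $\|v\|_{H_h^1}\le Ce^{2C_4\delta A}S$. We have $\varphi\ge0$, and the last term of $S$ can be absorbed by (a). Therefore
\[
\|R_\Om(z)f\|\le\la^Ce^{2C_4\delta A}\big(\|1_{K_\delta}R_\Om(z)f\|+\|f\|\big).
\]
Since $G$ is symmetric, $\|1_{K_\delta}R_\Om\|=\|R_\Om1_{K_\delta}\|$. Applying the last inequality once more, to functions $f$ supported in $K_\delta$, proves (b) with $C_1=4C_4$. \qed

\subsection{Proof of Lemma \ref{l:scaled}}\label{a:2}

\textbf{Step 1}: continuation. For $y\in\G$ and $x'\in\Om$, the squared distance from $y+s\nu(y)$ to $x'$ is the polynomial
\[
\varpi(s)=s^2+2s\,\nu\cdot(y-x')+|y-x'|^2.
\]
By convexity $\nu\cdot(y-x')\ge0$. So the roots of $\varpi$ lie in $\Re s\le0$ and have modulus $|y-x'|$. Hence $|\varpi(s)|\ge c(|s|+|y-x'|)^2$ in the sector, and \eqref{rep} continues holomorphically to it. The equation for $\tilde u$ continues as well.

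Choose for the moment $u^\sharp$ to be a smooth extension of the exterior solution. Then $F$ vanishes to infinite order on $\G$, and we may differentiate under the integral up to $s=0$. This proves the smoothness. Now return to the choice of $u^\sharp$ in \eqref{crude}, which gives the same continuation. On the ray $s=\sigma t$ we have $\Im\varpi\ge ct^2$, and so $|e^{iz\sqrt\varpi}|\le e^{CA-c\la t^2}$. Schur's test gives
\begin{equation}\label{crude2}
\big\|e^{c\la t^2}(|\tilde u|+|\nabla_{y,t}\tilde u|)\big\|_{L^2(\G\times(0,2s_0))}\le C\la^3e^{C_6A}\|u\|_{H^2(\Om)}.
\end{equation}

\medskip\noindent\textbf{Step 2}: localization. Choose $\chi_1\in C_c^\infty(\{W>0\})$ equal to $1$ near $\overline{\mathcal U}$. Choose a smooth $\phi\ge0$ on $\G$ that vanishes on $\mathcal U$ and exceeds $C_6\beta$ on the support of $\nabla\chi_1$. Let $u_1(y,t)$ have the same Cauchy data as $\tilde u(y,\sigma t)$, with $\|u_1\|_{H^2}\le C\|u\|_{H^2(\Om)}$. Put
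\[
v:=\chi_1(y)\chi\big(t/(2s_0)\big)e^{-\la^{1/3}\phi}(\tilde u-u_1),\qquad P:=-h^2e^{-\la^{1/3}\phi}(\tD+z^2)e^{\la^{1/3}\phi}.
\]
Extended by zero to $t<0$, the function $v$ belongs to $H^2$. By \eqref{crude2}, $\|Pv\|\le\la^C\|u\|_{H^2(\Om)}$. Moreover,
\[
P=-h^2\big(\sigma^{-2}\p_t^2+\operatorname{div}_\G(\mathsf G_{\sigma t}\nabla_\G)\big)-1+h^{2/3}B,
\]
where $B$ is of first order in $h\nabla_\G$, with bounded coefficients. It suffices to prove $\|Pv\|\ge h\|v\|$ for small $h$. We argue by contradiction and normalize so that $\|v\|=1$ and $\|Pv\|\le h$.

\medskip\noindent\textbf{Step 3}: concentration near $\G$. For small $s_0$ the operator $P$ is elliptic in the classical sense, so $\|v\|_{H_h^2}\le C$. We have $\Im\sigma^{-2}\le-c$, and $\Im\mathsf G_{\sigma t}\le-ct$ on the support of $v$. Taking first $\Im\langle Pv,v\rangle$ and then $\Re\langle Pv,tv\rangle$, we obtain
\[
\|h\p_tv\|^2+\|t^{1/2}h\nabla_\G v\|^2\le Ch^{2/3},\qquad\|t^{1/2}v\|^2\le Ch^{2/3}.
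\]
Put $T:=h^{-2/3}t$, keeping the measure $dy\,dt$. Then $\|\p_Tv\|\le C$, and $\|v\|_{L^2(T\le T_0)}\ge\frac12$ for a constant $T_0$ independent of $h$.

\medskip\noindent\textbf{Step 4}: unique continuation from $\G$. Let $v_1$ be $v$ multiplied by a cutoff in $T$ that equals $1$ for $T\le2T_0$ and vanishes for $T\ge3T_0$. Let $P_0:=-\sigma^{-2}h^2\p_t^2+D_h-1$. Then
\[
h^{-2/3}P_0v_1=F_1+F_2+F_3.
\]
Here $\|F_1(T)\|_\G\le C\|(1+D_h)v_1(T)\|_\G$ for each $T$, the commutator $F_2$ is $O(1)$ in $L^2$ and supported in $2T_0\le T\le3T_0$, and $\|F_3\|\le Ch^{1/3}$. For real $\xi$ and $\gamma\ge2$ we have $|\sigma^{-2}\xi^2+\gamma-1|\ge c\gamma$. The Fourier transform in $t$ therefore gives
\[
\|(1+D_h)1_{D_h\ge2}v_1\|\le C\|P_0v_1\|\le Ch^{2/3}.
\]

Let $\varphi:=M(3T_0-T)^2$. For every $a\in\CC$, the operator $L:=\p_T-\varphi'-a$ satisfies $L^*L-LL^*=4M$. This gives Tr\`eves' inequality $\|e^\varphi(\p_T-a)w\|^2\ge4M\|e^\varphi w\|^2$ for compactly supported $w$. On each eigenspace of $D_h$, the operator $-\sigma^2h^{-2/3}P_0$ has the form $(\p_T-a)(\p_T+a)$. Applying the inequality twice and summing over the eigenspaces, we get
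\[
4M\|e^\varphi v_1\|\le\|e^\varphi h^{-2/3}P_0v_1\|\le C\|e^\varphi v_1\|+Ce^{MT_0^2}+Ce^{9MT_0^2}h^{1/3},
\]
with $C$ independent of $M$ and $h$. By Step 3, $\|e^\varphi v_1\|\ge\frac12e^{4MT_0^2}$. Taking first $M$ large and then $h$ small gives a contradiction. \qed

\end{document}
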